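\documentclass[twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm,booktabs}
\allowdisplaybreaks
\begin{document}

\title{Baryon mass inequalities for the Y-shaped string from cube-root convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the baryon inequalities $M_{xyz}>\frac12(M_{xxz}+M_{yyz})$ and $M_{xyz}>\frac13(M_{xxx}+M_{yyy}+M_{zzz})$ for three nonrelativistic quarks of arbitrary masses confined by the Y-shaped string. We show that this three-body potential violates the positivity condition behind Lieb's proof for pair potentials. In its place we prove that, for any convex potential, the ground-state energy is convex in the cube roots of the inverse masses. The exponent $1/3$ is optimal. This gives explicit positive lower bounds on both mass differences and a two-sided bound on the baryon energy, whose relative width is at most $3.1\%$ for $qqQ$ systems. For a string tension of $0.18\,$GeV$^2$ and published constituent masses, the three-flavor difference for $bsn$ lies between 118 and 184~MeV. The inequalities survive sufficiently weak Coulomb and chromomagnetic terms. The Y-shaped string combined with such terms at their physical strength is not covered.
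\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Confinement in quantum chromodynamics (QCD) acts on a baryon as a three-body force. Lattice calculations with static quarks find that the long-range energy is proportional to the length of the shortest Y-shaped string joining them~\cite{Takahashi}, and a recent analysis of $\Omega_{bbb}$ excitations favors this geometry over a sum of pair potentials~\cite{Zhao}. The observations of $\Xi_{cc}^+$ and $\Omega_{cc}^+$~\cite{LHCb1,LHCb2} have renewed interest in what such a flavor-independent force implies for baryon masses.

Ground-state baryons with quark flavors $x,y,z$ are found to obey
\begin{align}
 M_{xyz}&>\tfrac12(M_{xxz}+M_{yyz}), \label{equ:two}\\
 M_{xyz}&>\tfrac13(M_{xxx}+M_{yyy}+M_{zzz}), \label{equ:three}
\end{align}
where $m_x\neq m_y$ in the first relation and the quark masses are not all equal in the second~\cite{Taxil,Nussinov,Lampert,Zhang}. The case $z=x$ of Eq.~(\ref{equ:two}) is $M_{xxy}>\frac12(M_{xxx}+M_{xyy})$. The meson analog follows from the concavity of the energy in the inverse reduced mass~\cite{Bertlmann}. Zhang, Liu and Jia~\cite{Zhang} carried this explanation over to baryons by adding empirical two-body bindings, and noted that their analysis is not a three-body derivation. The rigorous three-body result is that of Lieb~\cite{Lieb}, who proved the non-strict form of Eq.~(\ref{equ:two}) under a positivity condition satisfied by pairwise Cornell potentials. Some condition is necessary, since steep potentials give counterexamples~\cite{Lieb,Martin}; see Refs.~\cite{Lampert,Richard26} for reviews. We know of no earlier proof for the Y-shaped string.

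In this work, we prove Eqs.~(\ref{equ:two}) and (\ref{equ:three}) for the Y-shaped string and all quark masses, with explicit lower bounds on the differences. The bounds also apply to pairwise linear confinement, for which Lieb's theorem gives only the sign. We first show that the string violates Lieb's condition. We then derive a convexity property of ground-state energies that takes its place, and compare the resulting bounds with the empirical bindings of Ref.~\cite{Zhang}. All results concern the nonrelativistic quark model, with the three-body problem treated exactly.

\section{Mass inequalities and the string potential}
\label{sec:origin}

We write the baryon mass as $M=\sum_i m_i+E$, up to a flavor-independent constant. Here $E$ is the lowest eigenvalue, at zero total momentum, of
\begin{equation}
 H=\sum_{i=1}^3\lambda_i\bm p_i^2+U(\bm r_1,\bm r_2,\bm r_3),\qquad \lambda_i=\frac1{2m_i}.
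\end{equation}
The Y-shaped string of tension $\sigma$ has $U=\sigma L$, where
\begin{equation}
 L=\min_{\bm J}\sum_i|\bm r_i-\bm J|.
\end{equation}
More generally, we call $U$ a \emph{string potential} if (a) it is invariant under translations and permutations, (b) it is convex and positively homogeneous of degree one, and (c) it satisfies
\begin{equation}
 \frac{\sigma}{2}\sum_{i<j}r_{ij}\le U\le\sigma L .
 \label{equ:sandwich}
\end{equation}
The Y-shaped string qualifies: minimizing a jointly convex function over $\bm J$ preserves convexity, and Eq.~(\ref{equ:sandwich}) follows from the triangle inequality. The pairwise form $\frac\sigma2\sum r_{ij}$ and all mixtures of the two qualify as well.

Let $\bm\xi_1=(\bm r_1-\bm r_2)/\sqrt2$ and $\bm\xi_2=(\bm r_1+\bm r_2-2\bm r_3)/\sqrt6$, with conjugate momenta $\bm\pi_\alpha$. Then $H=\sum\Lambda_{\alpha\beta}\,\bm\pi_\alpha\cdot\bm\pi_\beta+U$, where
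\begin{equation}
 \Lambda=\begin{pmatrix}
 \dfrac{\lambda_1+\lambda_2}{2}&\dfrac{\lambda_1-\lambda_2}{2\sqrt3}\\[3mm]
 \dfrac{\lambda_1-\lambda_2}{2\sqrt3}&\dfrac{\lambda_1+\lambda_2+4\lambda_3}{6}
 \end{pmatrix}.
 \label{equ:Lambda}
\end{equation}
This is the quadratic form $\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$ restricted to the plane orthogonal to $(1,1,1)$. Its eigenvalues are
\begin{equation}
 \nu_\pm=\frac13\sum_i\lambda_i\pm\frac13\Big[\sum_i\lambda_i^2-\sum_{i<j}\lambda_i\lambda_j\Big]^{1/2}.
 \label{equ:nu}
\end{equation}
We write $E(\Lambda)$ for the ground-state energy with any positive definite $\Lambda$. Scaling gives $E(c\Lambda)=c^{1/3}E(\Lambda)$, so the mean kinetic energy is $E/3$. The rest masses cancel in Eqs.~(\ref{equ:two}) and (\ref{equ:three}), which assert the positivity of
\begin{align}
 \Delta_2&=E_{xyz}-\tfrac12(E_{xxz}+E_{yyz}),\nonumber\\
 \Delta_3&=E_{xyz}-\tfrac13(E_{xxx}+E_{yyy}+E_{zzz}).
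\end{align}

Concavity in the $\lambda_i$ does not fix these signs. It shows that both terms of $\Delta_2$ lie below the energy of the baryon in which $\lambda_x$ and $\lambda_y$ are replaced by their mean, so that two downward shifts compete~\cite{Korobov}. A lower bound on $E_{xyz}$ is needed. Lieb obtains one by applying the Schwarz inequality to the Trotter product. This requires $e^{-\beta U}$, at fixed $\bm r_3$, to be a positive semidefinite kernel in $(\bm r_1,\bm r_2)$ for arbitrarily small $\beta>0$~\cite{Lieb,Lampert}.

\emph{The Y-shaped string violates this condition.} If the condition held, the first order in $\beta$ would show that $L$ is of negative type:
\begin{equation}
 \sum_{k,l}c_kc_l\,L(\bm a_k,\bm a_l,\bm r_3)\le0\quad\text{whenever}\quad\sum_kc_k=0 .
 \label{equ:negtype}
\end{equation}
Send $\bm r_3$ to infinity along a unit vector $\bm e$. The optimal junction stays bounded, and $L-|\bm r_3|$ tends to $\min_{\bm J}(|\bm r_1-\bm J|+|\bm r_2-\bm J|-\bm e\cdot\bm J)$. Write each length as $\max_{|\bm n_i|\le1}\bm n_i\cdot(\bm r_i-\bm J)$ and use the minimax theorem. The minimum over $\bm J$ forces $\bm n_{1,2}=-\bm e/2\pm\bm k$, so the limit equals $N(\bm r_1-\bm r_2)-\bm e\cdot(\bm r_1+\bm r_2)/2$, with the norm
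\begin{equation}
 N(\bm\rho)=\max\{\bm k\cdot\bm\rho:\ |\bm k\pm\bm e/2|\le1\}.
\end{equation}
Terms depending on a single position drop out of Eq.~(\ref{equ:negtype}), so $N$ would be of negative type. Every such norm has the form $N(\bm\rho)=\int|\bm n\cdot\bm\rho|\,d\mu(\bm n)$, with a positive measure $\mu$ on the unit sphere~\cite{Bretagnolle}.

Now $N(\bm e)=1/2$. For a unit vector $\bm f\perp\bm e$ and $|u|\le1/\sqrt3$, the maximum defining $N(\bm f+u\bm e)$ is attained at $\bm k=\frac{\sqrt3}{2}\bm f$ and equals $\sqrt3/2$. With $u=1/2$, therefore,
\begin{align}
 0&=N(\bm f+u\bm e)+N(\bm f-u\bm e)-2N(\bm f)\nonumber\\
 &=2\int\max\{0,\,u|\bm n\cdot\bm e|-|\bm n\cdot\bm f|\}\,d\mu(\bm n).
\end{align}
Thus $\mu$ vanishes on the open set $|\bm n\cdot\bm f|<u|\bm n\cdot\bm e|$. As $\bm f$ varies, these sets cover every $\bm n$ with $\bm n\cdot\bm e\ne0$. This gives $N(\bm e)=0$, a contradiction.

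\section{Convexity of binding energies}
\label{sec:binding}

The required lower bound comes from the following general statement. \emph{Let $V$ be convex on $\mathbb R^d$, tend to $+\infty$ at infinity, and grow at most quadratically. Then the lowest eigenvalue $\epsilon(t)$ of $-\sum_jt_j^3\partial_j^2+V$ is a convex function of $t\in(0,\infty)^d$.} Since $\epsilon$ is continuous, it suffices to prove
\begin{equation}
 \epsilon(t)\le\tfrac12[\epsilon(t^+)+\epsilon(t^-)],\qquad t=\tfrac12(t^++t^-).
 \label{equ:convex}
\end{equation}
For $V=\sum_j|q_j|$ one has $\epsilon\propto\sum_jt_j$. The cube root of the inverse masses therefore cannot be replaced by any higher power.

The proof averages two diffusions driven by the same noise. This idea goes back to Borell's work on Brunn--Minkowski inequalities~\cite{Borell}, and a stationary version is used for the Fisher information in Ref.~\cite{Turnpike}. The closest spectral result we know is the log-convexity of the first Dirichlet eigenvalue of a convex body under linear deformations, due to Faifman and Polterovich~\cite{Faifman}. Convexity in the logarithms of the masses follows from Eq.~(\ref{equ:convex}), because $\epsilon$ increases with each $t_j$, but it is too weak for our argument. The new step is to choose the diffusion constants separately in each direction, and different from the inverse masses.

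We use standard properties of the normalized ground state $\psi=e^{-W}$~\cite{Simon}. It is nondegenerate, positive, bounded and exponentially decaying, and it is $C^2$ because $V$ is locally Lipschitz. Jensen's inequality in the Feynman--Kac formula gives $W(q)\le C(1+|q|^2)$. The Schr\"odinger equation reads
\begin{equation}
 \sum_jt_j^3\big[\partial_j^2W-(\partial_jW)^2\big]=\epsilon(t)-V.
 \label{equ:riccati}
\end{equation}
Let $\psi^\pm=e^{-W^\pm}$ be the ground states for $t^\pm$. With one $d$-dimensional Brownian motion $Z(s)$, define two processes by
\begin{equation}
 dX_j^\pm=-2t_j(t_j^\pm)^2\,Y_j^\pm\,ds+\sqrt{2t_j}\;t_j^\pm\,dZ_j,
 \label{equ:sde}
\end{equation}
where $Y_j^\pm=\partial_jW^\pm(X^\pm)$. The initial points have densities $(\psi^\pm)^2$ and are independent of $Z$.

The drifts are locally Lipschitz, so Eq.~(\ref{equ:sde}) has unique strong solutions. Their generators,
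\begin{equation}
 \sum_jt_j(t_j^\pm)^2\,(\psi^\pm)^{-2}\,\partial_j(\psi^\pm)^2\partial_j,
\end{equation}
are symmetric with respect to the probability densities $(\psi^\pm)^2$. Smooth cutoffs at radius $R$ tend to one and have Dirichlet form $O(R^{-2})$, so the processes are recurrent and do not explode~\cite{Fukushima}. Hence $X^\pm(s)$ has density $(\psi^\pm)^2$ at every time, and
\begin{equation}
 \mathbb E\Big[V(X^\pm)+\sum_j(t_j^\pm)^3(Y_j^\pm)^2\Big]=\epsilon(t^\pm).
 \label{equ:mean}
\end{equation}

The midpoint $X=\frac12(X^++X^-)$ obeys
\begin{align}
 dX_j&=-2v_j\,ds+\sqrt{2t_j^3}\,dZ_j,\nonumber\\
 v_j&=\frac{t_j}{2}\sum_\pm(t_j^\pm)^2Y_j^\pm .
\end{align}
Since $\frac12\sum_\pm t_j^\pm=t_j$, the Schwarz inequality gives
\begin{equation}
 \frac{v_j^2}{t_j^3}=\frac1{t_j}\Big[\frac12\sum_\pm(t_j^\pm)^2Y_j^\pm\Big]^2
 \le\frac12\sum_\pm(t_j^\pm)^3(Y_j^\pm)^2 .
 \label{equ:schwarz}
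\end{equation}
By It\^o's formula and Eq.~(\ref{equ:riccati}), the drift of $W(X)$ is
\begin{align}
 &\epsilon(t)-V(X)+\sum_j\big[t_j^3(\partial_jW)^2-2v_j\partial_jW\big]\nonumber\\
 &\ge\epsilon(t)-V(X)-\sum_jv_j^2/t_j^3\nonumber\\
 &\ge\epsilon(t)-\frac12\sum_\pm\Big[V(X^\pm)+\sum_j(t_j^\pm)^3(Y_j^\pm)^2\Big].
 \label{equ:drift}
\end{align}
The last step uses Eq.~(\ref{equ:schwarz}) and the convexity of $V$.

Integrate Eq.~(\ref{equ:drift}) up to a time $S$, stopping when $X$ leaves a large ball, and take expectations. Because $X(0)$ and $v$ have bounded second moments, $\mathbb E\sup_{s\le S}|X(s)|^2$ is finite. As $|W|$ grows at most quadratically, dominated convergence removes the stopping. With Eq.~(\ref{equ:mean}) we find
\begin{equation}
 \frac{\mathbb E\,[W(X(S))-W(X(0))]}{S}\ge\epsilon(t)-\frac{\epsilon(t^+)+\epsilon(t^-)}2 .
\end{equation}
The numerator is bounded uniformly in $S$, since the second moments of $X^\pm(S)$ do not depend on $S$. Letting $S\to\infty$ proves Eq.~(\ref{equ:convex}).

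We now return to string potentials and compare two kinetic matrices $\Lambda_0$ and $\Lambda$. A linear change of Jacobi coordinates brings the kinetic energies to the forms $\sum_\alpha\bm\pi_\alpha'^2$ and $\sum_\alpha\nu_\alpha\bm\pi_\alpha'^2$, where the $\nu_\alpha$ are the eigenvalues of $\Lambda_0^{-1/2}\Lambda\Lambda_0^{-1/2}$. The potential stays convex. Let $\tau_\alpha=3\langle\bm\pi_\alpha'^2\rangle/E(\Lambda_0)$ be the shares of kinetic energy in the ground state of $\Lambda_0$, so that $\tau_1+\tau_2=1$. Then
\begin{equation}
 \sum_\alpha\tau_\alpha\nu_\alpha^{1/3}\le\frac{E(\Lambda)}{E(\Lambda_0)}\le\Big(\sum_\alpha\tau_\alpha\nu_\alpha\Big)^{1/3}.
 \label{equ:master}
\end{equation}
The energy ratio thus lies between the two sides of Jensen's inequality for the cube root.

For the lower bound, note that $E$ is convex in $t_\alpha=\nu_\alpha^{1/3}$ and so lies above its tangent plane at $t_\alpha=1$. By the Feynman--Hellmann theorem, the slopes there are $\tau_\alpha E(\Lambda_0)$. For the upper bound, use the ground state of $\Lambda_0$, dilated by a factor $\ell$, as a trial state. Its energy is $\frac13E(\Lambda_0)(\ell^{-2}\sum\tau_\alpha\nu_\alpha+2\ell)$, and we take $\ell^3=\sum\tau_\alpha\nu_\alpha$.

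\section{Rigorous mass relations}
\label{sec:relations}

We begin with the three-flavor relation. Define $K$ by $E_{xxx}=K\lambda_x^{1/3}$, so that $K$ is the energy for the unit kinetic matrix. \emph{For every string potential and all quark masses,}
\begin{equation}
 \frac13\sum_i\lambda_i^{1/3}\le\frac{\nu_+^{1/3}+\nu_-^{1/3}}{2}\le\frac{E_{xyz}}{K}\le\Big(\frac13\sum_i\lambda_i\Big)^{1/3},
 \label{equ:window}
\end{equation}
\emph{with $\nu_\pm$ from Eq.~(\ref{equ:nu}). The first inequality is strict unless all masses are equal, so Eq.~(\ref{equ:three}) holds.}

To see this, take $\Lambda_0$ to be the unit matrix. Its ground state is permutation symmetric, and the permutations act orthogonally and irreducibly on the Jacobi index. Hence $\langle\bm\pi_\alpha\cdot\bm\pi_\beta\rangle\propto\delta_{\alpha\beta}$, and $\tau_\alpha=1/2$ in any orthonormal basis. Equation~(\ref{equ:master}) then gives the last two inequalities.

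For the first, regard the eigenvectors of $\Lambda$ as unit vectors $u^\pm\in\mathbb R^3$ orthogonal to $(1,1,1)$. They satisfy
\begin{equation}
 \nu_\pm=\sum_i(u_i^\pm)^2\lambda_i,\qquad (u_i^+)^2+(u_i^-)^2=\tfrac23 .
\end{equation}
Jensen's inequality gives $\nu_\pm^{1/3}\ge\sum_i(u_i^\pm)^2\lambda_i^{1/3}$, and we add the two cases. Equality requires $\lambda_i$ to be constant on the support of each $u^\pm$. Each support has at least two elements and together they cover all three indices, so the masses must then be equal.

The two bounds on $E_{xyz}$ in Eq.~(\ref{equ:window}) have the ratio $\phi\big(\frac{\nu_+-\nu_-}{\nu_++\nu_-}\big)$, where
\begin{equation}
 \phi(s)=\frac{(1+s)^{1/3}+(1-s)^{1/3}}2=1-\frac{s^2}{9}-\cdots .
 \label{equ:phi}
\end{equation}
Every term after the first in this series has a negative coefficient. For two equal masses and a heavier third quark the argument is below $1/2$, and the ratio exceeds $0.969$.

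The two-flavor relation needs more work. Let quarks $1,2,3$ have flavors $x,y,z$, and set
\begin{equation}
 \lambda_{1,2}=\bar\lambda(1\pm\delta),\qquad w=\frac{\bar\lambda}{\bar\lambda+2\lambda_3},
\end{equation}
with $0<\delta<1$ and $0<w<1$. Let $\bar E$ be the energy at $\delta=0$, which is bounded explicitly by Eq.~(\ref{equ:window}). \emph{For every string potential,}
\begin{equation}
 \Delta_2\ge\frac{\bar E\,\delta^2}{9}\,\frac{(1-w)(\zeta_0^2-w)}{(1+\zeta_0)^2}>0,
 \label{equ:gap}
\end{equation}
\emph{so Eq.~(\ref{equ:two}) holds for all masses. Here}
\begin{equation}
 \zeta_0=\begin{cases}
 (3w)^{1/3},& 1/3\le w<1,\\
 3w,&1/8\le w<1/3,\\
 (w^{-1/3}+3/5)^{-1},&0<w<1/8 .
 \end{cases}
 \label{equ:zeta}
\end{equation}

We apply Eq.~(\ref{equ:master}) with $\Lambda_0=\bar\lambda\,\mathrm{diag}(1,1/(3w))$, the kinetic matrix at $\delta=0$. Let $\tau$ be the share of kinetic energy carried by $\bm\xi_1$ in its ground state. The symmetry $1\leftrightarrow2$ gives $\langle\bm\pi_1\cdot\bm\pi_2\rangle=0$.

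For the baryon $xyz$, the matrix $\Lambda_0^{-1/2}\Lambda\Lambda_0^{-1/2}$ has unit diagonal and off-diagonal entries $\delta\sqrt w$. Its eigenvalues are $1\pm\delta\sqrt w$. Its eigenvectors are $(1,\pm1)/\sqrt2$, so both shares equal $1/2$. The lower bound in Eq.~(\ref{equ:master}) yields
\begin{equation}
 E_{xyz}\ge\bar E\,\phi(\delta\sqrt w).
\end{equation}
For $xxz$ and $yyz$ the corresponding matrices are $\mathrm{diag}(1\pm\delta,1\pm w\delta)$, and the upper bound yields
\begin{equation}
 \tfrac12(E_{xxz}+E_{yyz})\le\bar E\,\phi(\delta h),\qquad h=\tau+(1-\tau)w .
\end{equation}
If $h^2\ge w$, the series (\ref{equ:phi}) gives $\Delta_2\ge\bar E\delta^2(h^2-w)/9$. In terms of $\zeta=\tau/(1-\tau)$,
\begin{equation}
 h^2-w=\frac{(1-w)(\zeta^2-w)}{(1+\zeta)^2},
\end{equation}
and $h$ increases with $\zeta$. It remains to show that $\zeta\ge\zeta_0>\sqrt w$.

The shares do not depend on the overall scale of $\Lambda_0$, so we may take $\Lambda_0=\mathrm{diag}(\gamma,1)$ with $\gamma=3w$. Apply Eq.~(\ref{equ:master}) from the unit matrix to $\Lambda_0$, and then back. The two energy ratios multiply to one, so
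\begin{equation}
 \frac{1+\gamma^{1/3}}{2}\,\frac{1+\zeta\gamma^{-1/3}}{1+\zeta}\le1\le\frac{1+\gamma}{2}\,\frac{1+\zeta/\gamma}{1+\zeta}.
\end{equation}
We use the identity $(1+g)(1+\zeta/g)-2(1+\zeta)=(g-1)(1-\zeta/g)$. For $\gamma>1$ the left inequality gives $\zeta\ge\gamma^{1/3}$. For $\gamma<1$ the right one gives $\zeta\ge\gamma$. At $\gamma=1$, symmetry gives $\zeta=1$. This proves $\zeta\ge\zeta_0$ in the first two cases of Eq.~(\ref{equ:zeta}). In the first, $\zeta_0\ge1>\sqrt w$. In the second, $3w>\sqrt w$ because $w>1/9$.

The third case describes a heavy pair and a light spectator. With $\bm\rho=\bm r_1-\bm r_2$ and $\bm R=\frac12(\bm r_1+\bm r_2)-\bm r_3$, the Hamiltonian at $\delta=0$ is $2\bar\lambda\bm p_\rho^2+\bar\lambda\bm p_R^2/(2w)+U$. Equation~(\ref{equ:sandwich}) implies
\begin{equation}
 \sigma(R+\rho/2)\le U(\bm\rho,\bm R)\le\sigma(R+\rho).
 \label{equ:rhoR}
\end{equation}
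On the left we used $r_{13}+r_{23}\ge2R$, and on the right we placed the junction at the midpoint of the pair. In particular $U(0,\bm R)=\sigma R$, so convexity gives, for $0<\eta<1$,
\begin{equation}
 U((1-\eta)\bm\rho,\bm R)\le U(\bm\rho,\bm R)-\eta\sigma\rho/2 .
\end{equation}
Compressing the ground state in $\bm\rho$ by the factor $1-\eta$ cannot lower its energy. To first order in $\eta$, the kinetic energy $T_\rho$ of the pair therefore obeys $2T_\rho\ge\sigma\langle\rho\rangle/2$. It follows that
\begin{equation}
 \tau\bar E=3T_\rho\ge\langle2\bar\lambda\bm p_\rho^2+\sigma\rho/2\rangle\ge a_0(\bar\lambda\sigma^2/2)^{1/3},
\end{equation}
where $a_0=2.3381\ldots$ is the lowest eigenvalue of $\bm p^2+r$. The upper bound in Eq.~(\ref{equ:rhoR}) is separable and gives
\begin{equation}
 \bar E\le a_0(\bar\lambda\sigma^2/2)^{1/3}\big(4^{1/3}+w^{-1/3}\big).
\end{equation}
Dividing, we obtain $1/\zeta=1/\tau-1\le w^{-1/3}+4^{1/3}-1<1/\zeta_0$. Finally, for $w<1/8$,
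\begin{equation}
 w^{-1/2}-w^{-1/3}>2(\sqrt2-1)>3/5,
\end{equation}
so $\zeta_0>\sqrt w$. This completes the proof of Eq.~(\ref{equ:gap}). In particular, every quark-exchange reaction $(xyz)+(xyz)\to(xxz)+(yyz)$ between ground states is exothermic in this model.

To express the bounds in MeV we use the standard estimates
\begin{equation}
 3^{2/3}a_0\le K/\sigma^{2/3}\le3(18/\pi)^{1/3},
 \label{equ:K}
\end{equation}
which place $K/\sigma^{2/3}$ between $4.863$ and $5.369$. The lower one is the Hall--Post bound~\cite{Basdevant}. It follows from Eq.~(\ref{equ:sandwich}) and the rest-frame identity $\sum_i\bm p_i^2=\frac43\sum_{i<j}[(\bm p_i-\bm p_j)/2]^2$, on bounding each pair by its two-body energy. The upper one follows from $L\le\sum r_{ij}/\sqrt3$~\cite{Richard12} and the trial state $\exp[-(\bm\xi_1^2+\bm\xi_2^2)/2\ell^2]$, whose energy is at most $3/\ell^2+2\sigma\ell\sqrt{6/\pi}$.

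\begin{table}[!htbp]
\caption{Bounds on $\Delta_3$ (in MeV, rounded outward) from Eqs.~(\ref{equ:window}) and (\ref{equ:K}), valid for every string potential with $\sigma=0.18\,$GeV$^2$. The masses $m_{n,s,c,b}=230,328,1440,4480\,$MeV ($n=u,d$) are those of Ref.~\cite{Zhang}. The column $\Delta B$ is the same difference formed from the empirical bindings $B_{ij}$ in Table~I of that work.}
\label{tab:bounds}
\renewcommand{\tabcolsep}{0.3cm}
\begin{tabular}{crrr}
\toprule
$xyz$ & Lower bound & Upper bound & $\Delta B$\\
\midrule
$csn$ & 53 & 95 & 111.7\\
$bsn$ & 118 & 184 & 258.2\\
$bcn$ & 83 & 224 & 236.8\\
$bcs$ & 63 & 159 & 173.6\\
$bcc$ & 15 & 28 & 60.8\\
$bbc$ & 12 & 34 & 60.8\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:bounds} compares the resulting intervals with the spin-independent differences of Ref.~\cite{Zhang}. With these inputs, the lower bounds from confinement alone amount to between about one fifth and one half of the empirical values. Every empirical value exceeds the upper bound, most clearly for the triply heavy states. No string potential can therefore reproduce those values by itself at this tension and these masses, which is consistent with an additional Coulombic contribution.

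Because Eq.~(\ref{equ:gap}) is of order $\delta^2$, the inequalities are stable even for nearly equal masses. Add to $U$ the terms
\begin{equation}
 \sum_{i<j}\Big[-\frac{\kappa}{r_{ij}}+\kappa'\lambda_i\lambda_jF(r_{ij})\Big],
\end{equation}
where $F$ is bounded. The second term is a smeared chromomagnetic interaction in a spin-$3/2$ state. \emph{For each compact interval of positive quark masses, Eqs.~(\ref{equ:two}) and (\ref{equ:three}) hold throughout that interval if $|\kappa|$ and $|\kappa'|$ are small enough.}

Indeed, the added terms are infinitesimally form bounded by the kinetic energy, so the nondegenerate ground-state energy is analytic in the masses and couplings~\cite{Kato}. The difference $\Delta_2$ is even in $\delta$ and vanishes at $\delta=0$, so $\Delta_2/\delta^2$ extends continuously to $\delta=0$. By Eq.~(\ref{equ:gap}) it has a positive minimum on the compact mass range at zero coupling, and it stays positive for small couplings. This gives Eq.~(\ref{equ:two}). Using that relation for $xxz$ and $xzz$ gives $3M_{xxz}\ge2M_{xxx}+M_{zzz}$, strictly if $m_x\ne m_z$, and likewise for $yyz$. Inserting these into Eq.~(\ref{equ:two}) gives Eq.~(\ref{equ:three}). This argument provides no numerical range for the couplings.

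\section{Summary and conclusions}
\label{sec:summary}

We have derived the Jensen-like baryon inequalities from the three-body Schr\"odinger equation with Y-shaped confinement, for all quark masses and any spectator. This potential lies outside the reach of Lieb's positivity argument. The derivation rests on the convexity (\ref{equ:convex}) of the ground-state energy in the cube roots of the inverse masses, which holds for convex confining potentials in any dimension and has the optimal exponent.

The results are quantitative. Equation~(\ref{equ:window}) encloses every ground-state baryon energy in terms of the single constant $K$, and Eq.~(\ref{equ:gap}) bounds the energy released in quark exchange from below. Both hold for the Y-shaped string, pairwise linear confinement and their mixtures, without assuming additive two-body bindings.

The inequalities are now established for pairwise Cornell potentials of any strength, by Lieb's theorem, and for the Y-shaped string with weak short-range terms. We have not proved them for the Y-shaped string with a Coulomb term of physical strength, where the potential is neither convex nor of negative type, or for the string with relativistic kinetic energies.

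\bigskip
\textbf{DATA AVAILABILITY}

No data or code were produced. The entries of Table~\ref{tab:bounds} follow by substituting the stated inputs into the formulas above.

\end{document}
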